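\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wU}{\widetilde{U}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wQ}{\widetilde{\mathcal{Q}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\title{A short proof of the limit law for resonances\\ of weakly open quantum graphs}
\author{Claude}
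\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequences of unbalanced open quantum graphs with bounded data, in which a vanishing proportion of the vertices carry leads. Ingremeau proved that their resonances have the same asymptotic distribution as those of the closed graphs obtained by deleting the leads. We give a short proof of this theorem, in which the logarithm of a quotient of determinants is integrated against the Laplacian of one explicit function. The error is proportional to the number $g$ of vertices with leads. As a consequence, a bounded region contains $O(g/\delta)$ resonances at distance at least $\delta$ from the real axis. This improves the earlier bound $O(g/\delta^{5/2})$, and the exponent is optimal.
\end{abstract}

\section{Introduction}

\subsection{Weyl laws for resonances}

Resonances play the role of eigenvalues in systems from which waves can escape; see \cite{DZ}. They solve a non-selfadjoint problem, so they are counted as zeros of a determinant rather than by a variational principle. For a compactly supported potential on the line, this leads to a Weyl law in large disks \cite{Zw}.

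An open quantum graph is a finite metric graph to which half-lines, called \emph{leads}, are attached. Its resonances are the zeros of an explicit finite determinant \cite{KS}. Under Kirchhoff conditions, Davies and Pushnitski \cite{DP} showed that they obey the expected Weyl law exactly when the graph is \emph{unbalanced}, meaning that no vertex has as many leads as internal edges.

\subsection{Resonances of large graphs}

In the regime studied here, the region of the complex plane is fixed and the graph grows. Let $\mu_\cQ$ be the counting measure of the resonances of a graph $\cQ$, and let $\cL(\cQ)$ be the total length of its internal edges. Anantharaman, Ingremeau, Sabri and Winn \cite{AISW} proved that, if closed graphs $\cQ_N$ with bounded data have a Benjamini--Schramm limit $\PP$, then $\mu_{\cQ_N}/\cL(\cQ_N)$ tends to a measure $\mu_\PP$ on $\R$, the mean spectral measure of the limit.

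\paragraph{The main result}
Our purpose is to give a short proof of the following extension, which is the main theorem of Ingremeau \cite[Theorem 5]{Ing}. The precise statement is Theorem \ref{th:main} below.

\begin{tcolorbox}
Let $(\cQ_N)$ be finite unbalanced open quantum graphs with uniformly bounded data. If their Benjamini--Schramm limit $\PP$ is carried by closed graphs, then $\mu_{\cQ_N}/\cL(\cQ_N)$ converges vaguely on $\C$ to $\mu_\PP$.
\end{tcolorbox}

The idea is as follows. Let $\wQ$ be the graph $\cQ$ without its leads, and let $u$ be the logarithm of the modulus of the quotient of their two determinants. Comparing $\mu_\cQ$ and $\mu_{\wQ}$ on a test function $\chi$ amounts to estimating $\int u\,\Delta\chi$. An upper bound on $u$ is immediate. A lower bound is immediate only outside a horizontal strip, and the difficulty lies inside this strip. We avoid it by adding to $\chi$ a function $\psi\geq0$ which vanishes on $\R$ and makes $\chi+\psi$ subharmonic in the strip. Since $\mu_{\wQ}$ does not see $\psi$, this can only increase the difference we want to bound. After this change, the upper bound on $u$ is all that is needed in the strip.

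\paragraph{Distance to the real axis}
Suppose that $g$ vertices carry leads. We also obtain that the imaginary parts of the resonances in a bounded set add up to $O(g)$, so that $O(g/\delta)$ of these resonances satisfy $\Im z\leq-\delta$. The bound in \cite[Theorem 4]{Ing} is $O(g/\delta^{5/2})$, and the best exponent is left open there. It is equal to $1$ (Appendix \ref{app:example}).

\paragraph{Earlier proofs and related work}
From \cite{Ing} we keep the comparison with $\wQ$, the quotient of determinants, and the matrix bounds outside a strip. The proof in \cite{Ing} continues with Jensen's formula on a covering by disks, a minimum modulus lemma, Harnack's inequality, an auxiliary unitary perturbation, a count of eigenphases and a contour integral. Ingremeau later observed \cite{Ing2} that the end of that proof can be shortened by a trace formula. This formula concerns test functions holomorphic in a strip, and its derivation again uses the minimum modulus lemma and Jensen's formula. We know of no shorter route in the literature. The proof below uses none of these steps, and does not treat the resonances near the axis separately from the others.

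Its ingredients are classical. Counting zeros through the Laplacian of $\log|\det|$ is standard for non-normal matrices and operators \cite{BC,HS}. Green's formula with a weight vanishing on a boundary or a singular set underlies Carleman's formula and Blaschke-type conditions; see \cite{BGK,FG}. An analogue of the theorem for non-Hermitian perturbations of Hermitian matrices is due to Golinskii and Serra-Capizzano \cite{GS}. What we add is the use of such a weight as a correction to an arbitrary test function.

\paragraph{Organisation}
Section \ref{sec:general} states a comparison theorem for families of matrices, and section \ref{sec:graphs} deduces from it the results on graphs. The comparison theorem is proved in sections \ref{sec:tools} and \ref{sec:proof}. Like \cite{Ing}, we use the result of \cite{AISW} on closed graphs to identify the limit. For completeness, we prove it in Appendix \ref{app:closed}. Appendix \ref{app:example} contains an example and is not needed for the proofs.

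\section{A general framework}\label{sec:general}

Throughout, we write $z=x+iy$. Let $Y_0\in(0,+\infty]$ and $\Omega:=\{y<Y_0\}$. Let $U$ and $\wU$ be holomorphic functions on $\Omega$ with values in square matrices of the same size. We denote by $\mu_U$ the counting measure of the zeros of $\det(\Id-U)$, repeated according to their order, and we define $\mu_{\wU}$ likewise. If $X$ is a matrix with singular values $s_j(X)$, we set
\[
[X]:=\sum_j s_j(X)^{1/2}.
\]

\begin{tcolorbox}
\begin{hyp}\label{hyp:general}
There are a number $\gamma\geq0$, a strip $\Sigma=\{-Y_1\leq y\leq Y_2\}\subset\Omega$ with $Y_1,Y_2>0$, and a constant $C_\cK$ for each compact set $\cK\subset\Omega$, such that for all $z\in\cK$:
\begin{enumerate}
\item if $z\notin\R$, then $\Id-\wU(z)$ is invertible and $\|(\Id-\wU(z))^{-1}\|\leq C_\cK/|y|$;
\item if $z\notin\Sigma$, then $\Id-U(z)$ is invertible and $\|(\Id-U(z))^{-1}\|\leq C_\cK$;
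\item $[U(z)-\wU(z)]\leq C_\cK\gamma$.
\end{enumerate}
\end{hyp}
\end{tcolorbox}

\begin{tcolorbox}
\begin{theorem}\label{th:general}
Assume Hypothesis \ref{hyp:general}, and let $\cK\subset\Omega$ be compact. For every real $C^2$ function $\chi$ supported in $\cK$,
\[
\left|\int\chi\dd\mu_U-\int\chi\dd\mu_{\wU}\right|\leq C\gamma\,\|\Delta\chi\|_\infty .
\]
The constant $C$ depends only on $\cK$, $\Omega$, $\Sigma$ and the family of constants $(C_{\cK'})$. In particular, it does not depend on the size of the matrices.
\end{theorem}
\end{tcolorbox}

\begin{rem}
The abstract results \cite[Theorem 2 and Corollary 1]{Ing} concern matrices of size $O(N)$ with $\|U_N-\wU_N\|_1=o(N)$ in trace norm. The Cauchy--Schwarz inequality gives $[U_N-\wU_N]=o(N)$, so these results also follow from Theorem \ref{th:general}, by bounding indicator functions of boxes by smooth functions. The unitarity, monotonicity and symmetry assumptions made there are not needed.
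\end{rem}

\section{Open quantum graphs}\label{sec:graphs}

\subsection{Definitions}

A quantum graph $\cQ=(V,E,L,\mathbf n)$ consists of a graph $(V,E)$ without isolated vertices, a length $L_e>0$ for each edge, and a number $\mathbf n(v)\geq0$ of leads at each vertex. It is \emph{closed} if $\mathbf n\equiv0$. Let $B$ be the set of oriented edges, or bonds. A bond $b$ has an origin $o_b$, a reverse $\hat b$ and a length $L_b$, and $d(v)$ is the number of bonds with origin $v$. For a finite graph we set
\[
\cL(\cQ):=\sum_{e\in E}L_e,\qquad g(\cQ):=\#\{v\in V:\mathbf n(v)>0\},\qquad \wQ:=(V,E,L,0).
\]

\begin{tcolorbox}
\begin{definition}
Let $\cQ$ be finite and $z\in\C$. A \emph{resonant state} is a function $f$ on the edges and leads such that:
\begin{enumerate}
\item $-f''=z^2f$ on each edge, and $f(t)=f(v)e^{izt}$ on each lead issued from $v$;
\item at each vertex, $f$ is continuous and its outgoing derivatives sum to zero.
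\end{enumerate}
We call $z$ a \emph{resonance} if it has a non-zero resonant state.
\end{definition}
\end{tcolorbox}

The conditions in the second point are the Kirchhoff conditions. If $\cQ$ is closed, they define a non-negative selfadjoint Laplacian $H_\cQ$, and this remains true for infinite graphs with bounded data \cite[\S1.4]{BK}.

\subsection{The secular determinant}\label{sec:secular}

We recall the characterisation of resonances from \cite{KS}. For $z\neq0$, a solution of $-f''=z^2f$ on the edges is given by a unique vector $a\in\C^B$ through
\begin{equation}\label{eq:amplitudes}
f_b(t)=a_be^{izt}+a_{\hat b}e^{iz(L_b-t)},\qquad 0\leq t\leq L_b.
\end{equation}
Put $a'_b:=e^{izL_b}a_{\hat b}$. The conditions at a vertex $v$ read
\[
a_b+a'_b=f(v)\quad\text{if }o_b=v,\qquad\qquad \sum_{o_b=v}(a_b-a_b')+\mathbf n(v)f(v)=0 .
\]
Eliminating $f(v)$, we see that they are equivalent to $a=\sigma a'$, where $\sigma$ is block diagonal with one $d(v)\times d(v)$ block for each vertex:
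\begin{equation}\label{eq:sigma}
\sigma^{(v)}=\frac{2}{d(v)+\mathbf n(v)}\,\mathbf 1\mathbf 1^{T}-\Id .
\end{equation}
Here $\mathbf 1$ is the vector with all entries equal to $1$. Let $J$ be the permutation matrix of $b\mapsto\hat b$, let $L$ be the diagonal matrix of the lengths $L_b$, and set
\[
S:=\sigma J,\qquad U(z):=Se^{izL}.
\]
Then the space of resonant states at $z\neq0$ is isomorphic to $\ker(\Id-U(z))$.

The \emph{multiplicity} of a resonance $z\neq0$ is its order as a zero of $\det(\Id-U)$.\footnote{This is the multiplicity counted by the argument principle in the proof in \cite{Ing}, and it is the definition adopted in \cite{Ing2}. The definition in \cite{Ing} is worded in terms of the dimension of the space of resonant states. The two notions agree on $\R\setminus\{0\}$ by Lemma \ref{lem:order}. They may differ off $\R$, and Appendix \ref{app:example} shows that the theorem is false if dimensions are counted there.} At $z=0$, resonant states are affine on the edges and constant on the leads, hence constant on each connected component by the maximum principle. As in \cite{Ing}, the multiplicity of $0$ is the dimension of this space, which is the same for $\cQ$ and $\wQ$. We denote by $\mu_\cQ$ the counting measure of the resonances, with these multiplicities.

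The block \eqref{eq:sigma} is symmetric. It has the eigenvalue $\frac{d(v)-\mathbf n(v)}{d(v)+\mathbf n(v)}$ on $\mathbf 1$, and equals $-\Id$ on $\mathbf 1^\perp$. Changing $\mathbf n(v)$ modifies it by a matrix of rank one. Marking with a tilde the matrices of $\wQ$, we deduce that
\begin{equation}\label{eq:S}
\|S\|\leq1,\qquad \wS\text{ is unitary},\qquad \operatorname{rank}(S-\wS)\leq g(\cQ).
\end{equation}

\begin{tcolorbox}
\begin{lemma}\label{lem:order}
The function $\det(\Id-U)$ has no zeros with $y>0$. Its order of vanishing at $x\in\R$ is $\dim\ker(\Id-U(x))$.
\end{lemma}
\end{tcolorbox}

\begin{proof}
For $y>0$ we have $\|U(x+iy)\|\leq e^{-y\min L_b}<1$. This proves the first claim. It also shows that, for $0<y\leq1$, the singular values of $\Id-U(x+iy)$ are at least $cy$ for some $c>0$. They are Lipschitz in $y$. So, as $y\downarrow0$, those which vanish at $y=0$ are comparable to $y$, and the others are comparable to $1$. Their product is $|\det(\Id-U(x+iy))|$.
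\end{proof}

In particular, if $\cQ$ is finite and closed, then
\begin{equation}\label{eq:sharp}
\int\chi\dd\mu_\cQ=\Tr\chi^\sharp(H_\cQ),\qquad\text{where}\quad \chi^\sharp(\lambda):=\sum_{x\in\R,\ x^2=\lambda}\chi(x).
\end{equation}

\subsection{Sequences of graphs}

Let $(\cQ_N)$ be a sequence of finite quantum graphs. We use the hypotheses of \cite{Ing}.

\begin{tcolorbox}
\begin{hyp}[\textbf{Bounds}]
There are constants $D$, $n_0$ and $0<L_{min}\leq L_{max}$ such that $d(v)\leq D$, $\mathbf n(v)\leq n_0$ and $L_{min}\leq L_e\leq L_{max}$, for all vertices and edges of all the $\cQ_N$.
\end{hyp}
\begin{hyp}[\textbf{Unbalanced}]
Every vertex of every $\cQ_N$ satisfies $\mathbf n(v)\neq d(v)$.
\end{hyp}
\end{tcolorbox}

A \emph{rooted} quantum graph $(\cQ,b)$ is a connected, possibly infinite, quantum graph with a distinguished bond, considered up to isomorphism. Two rooted graphs are close if large combinatorial balls around their roots are isomorphic, with the same numbers of leads and nearly the same lengths. A finite graph $\cQ$ defines a probability measure $\nu_\cQ$ on rooted graphs: choose $b\in B$ uniformly and keep its component. The sequence $(\cQ_N)$ \emph{converges in the sense of Benjamini--Schramm} to $\PP$ if $\nu_{\cQ_N}\to\PP$ weakly.

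\begin{tcolorbox}
\begin{hyp}[\textbf{BS}]
The sequence $(\cQ_N)$ has a Benjamini--Schramm limit $\PP$, and $\PP$-almost every graph is closed.
\end{hyp}
\end{tcolorbox}

Let $\Pi_b$ be the multiplication by the indicator function of the edge underlying $b$. We define a measure $\mu_\PP$, carried by $\R$, by
\begin{equation}\label{eq:limit}
\int\chi\dd\mu_\PP:=\frac{\E_\PP\Tr\big(\Pi_b\,\chi^\sharp(H_\cQ)\,\Pi_b\big)}{\E_\PP L_b},\qquad \chi\in C_c(\C).
\end{equation}
The trace is the integral over the root edge of the diagonal of the kernel of $\chi^\sharp(H_\cQ)$. Thus \eqref{eq:limit} is the mean value of this kernel at a root point chosen according to length. For $\chi$ supported in $\{x>0\}$ we have $\chi^\sharp(H_\cQ)=\chi(\sqrt{H_\cQ})$, which is the expression written in \cite{Ing}. The function $\chi^\sharp$ also accounts for the resonances $-\sqrt\lambda$.

In this notation, the result on closed graphs reads as follows (see Appendix \ref{app:closed}).

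\begin{tcolorbox}
\begin{theorem}[\cite{AISW}]\label{th:closed}
If the $\cQ_N$ are closed and satisfy \textbf{(Bounds)} and \textbf{(BS)}, then $\mu_{\cQ_N}/\cL(\cQ_N)$ converges vaguely to $\mu_\PP$.
\end{theorem}
\end{tcolorbox}

\subsection{Resonances of sequences of open graphs}

\begin{tcolorbox}
\begin{theorem}\label{th:quant}
Assume \textbf{(Bounds)} and \textbf{(Unbalanced)}, and let $\cK\subset\C$ be compact. There is a constant $C$, depending only on $\cK$ and the constants in \textbf{(Bounds)}, such that for all $N$ and all $C^2$ functions $\chi$ supported in $\cK$,
\begin{equation}\label{eq:quant}
\left|\int\chi\dd\mu_{\cQ_N}-\int\chi\dd\mu_{\wQ_N}\right|\leq C\,g(\cQ_N)\,\|\chi\|_{C^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:widths}
\int_\cK|\Im z|\dd\mu_{\cQ_N}(z)\leq C\,g(\cQ_N).
\end{equation}
In particular, for every $\delta>0$, at most $Cg(\cQ_N)/\delta$ resonances in $\cK$ satisfy $\Im z\leq-\delta$.
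\end{theorem}
\end{tcolorbox}

\begin{proof}
We drop the index $N$, and check Hypothesis \ref{hyp:general} with $\Omega=\C$ and $\gamma=g(\cQ)$. By \textbf{(Unbalanced)}, $|d(v)-\mathbf n(v)|\geq1$, so the eigenvalues of \eqref{eq:sigma} give $\|S^{-1}\|\leq D+n_0$. Set $\rho:=e^{-L_{min}|y|}$. Using \eqref{eq:S}, we get
\[
\|\wU\|\leq\rho,\quad\|U\|\leq\rho\quad\text{if }y>0,\qquad\qquad
\|\wU^{-1}\|\leq\rho,\quad\|U^{-1}\|\leq(D+n_0)\rho\quad\text{if }y<0 .
\]
If a matrix $M$ or its inverse has norm at most $r<1$, a Neumann series gives $\|(\Id-M)^{-1}\|\leq(1-r)^{-1}$. Points 1 and 2 follow, with $Y_1=Y_2=L_{min}^{-1}\log(2D+2n_0)$. Point 3 holds because $U-\wU$ has rank at most $g(\cQ)$ and norm at most $2e^{L_{max}|y|}$.

Only the origin remains to be considered. By Lemma \ref{lem:order},
\[
\mu_\cQ-\mu_{\wQ}=\mu_U-\mu_{\wU}-k\delta_0,\qquad k:=\dim\ker(\Id-S)-\dim\ker(\Id-\wS),
\]
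and $|k|\leq g(\cQ)$ by \eqref{eq:S}. Theorem \ref{th:general} now gives \eqref{eq:quant}.

For \eqref{eq:widths}, apply \eqref{eq:quant} on a larger compact set to $\chi(z)=-y\,\theta(z)$, where $\theta\geq0$ is a smooth cutoff equal to $1$ on $\cK$. This function vanishes on the support of $\mu_{\wQ}$ and is non-negative on that of $\mu_\cQ$.
\end{proof}

\begin{tcolorbox}
\begin{theorem}[{\cite[Theorem 5]{Ing}}]\label{th:main}
Assume \textbf{(Bounds)}, \textbf{(Unbalanced)} and \textbf{(BS)}. Then, for every $\chi\in C_c(\C)$,
\[
\frac1{\cL(\cQ_N)}\int\chi\dd\mu_{\cQ_N}\underset{N\to\infty}{\longrightarrow}\int\chi\dd\mu_\PP .
\]
\end{theorem}
\end{tcolorbox}

\begin{proof}
The event $\{\mathbf n(o_b)>0\}$ is open, closed and $\PP$-negligible, so its $\nu_{\cQ_N}$-probability tends to $0$. Hence $g(\cQ_N)=o(|B_N|)=o(\cL(\cQ_N))$. Deleting the leads is a continuous map on rooted graphs which fixes the closed ones, so $(\wQ_N)$ also converges to $\PP$. For $\chi\in C^2_c(\C)$, the claim follows from \eqref{eq:quant} and Theorem \ref{th:closed}. It extends to $C_c(\C)$ by uniform approximation, since the measures are positive.
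\end{proof}

\section{Tools from complex analysis}\label{sec:tools}

If $F\not\equiv0$ is holomorphic on $\Omega$, then $\log|F|$ is locally integrable and
\begin{equation}\label{eq:green}
2\pi\sum_{F(z)=0}h(z)=\int_\Omega\log|F|\;\Delta h\dd x\dd y\qquad\text{for all }h\in C_c^2(\Omega),
\end{equation}
where zeros are repeated according to their order. This is the identity $\Delta\log|z|=2\pi\delta_0$, applied at each zero. We will use it with the following function.

\begin{tcolorbox}
\begin{lemma}\label{lem:barrier}
Let $\Sigma$ be as in Hypothesis \ref{hyp:general}, and let $\cK\subset\Omega$ be compact. There is $\psi\in C_c^2(\Omega)$ such that
\[
\psi\geq0,\qquad\psi=0\text{ on }\R,\qquad\Delta\psi\geq0\text{ on }\Sigma,\qquad\Delta\psi\geq1\text{ on }\Sigma\cap\cK .
\]
\end{lemma}
\end{tcolorbox}

\begin{proof}
Take $A$ such that $|x|\leq A$ on $\cK$ and $|y|\leq A$ on $\Sigma$. Let $\varphi(x):=2\cos^3\big(\frac{x}{2A}\big)$ for $|x|\leq\pi A$, and $\varphi(x):=0$ otherwise. Then $\varphi$ is $C^2$ and non-negative, and $\varphi\geq1$ on $[-A,A]$. From $(\cos^3)''=6\cos\sin^2-3\cos^3$ we get $A^2\varphi''\geq-\varphi$. Let $\eta\in C_c^\infty((-\infty,Y_0))$ be non-negative and equal to $1$ near $[-Y_1,Y_2]$, and set
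\[
\psi(x+iy):=y^2\varphi(x)\eta(y).
\]
On $\Sigma$ we have $\Delta\psi=2\varphi+y^2\varphi''\geq\varphi$.
\end{proof}

\section{Proof of Theorem \ref{th:general}}\label{sec:proof}

\begin{proof}
We may suppose that $\|\Delta\chi\|_\infty\leq1$. Let $\psi$ be given by Lemma \ref{lem:barrier}, let $\cK':=\cK\cup\operatorname{supp}\psi$, and set
\[
u:=\log|\det(\Id-U)|-\log|\det(\Id-\wU)| .
\]

\textbf{Step 1: Bounds on the determinants.}
For all matrices $M$ and $X$, we have $s_j(\Id+MX)\leq1+\|M\|s_j(X)$. Since $\log(1+t)\leq\sqrt t$ for $t\geq0$, this gives
\[
\log|\det(\Id+MX)|\leq\|M\|^{1/2}[X].
\]
Off the real axis, $u=\log\big|\det\big(\Id+(\Id-\wU)^{-1}(\wU-U)\big)\big|$. Points 1 and 3 of Hypothesis \ref{hyp:general} therefore give
\begin{equation}\label{eq:upper}
u\leq C\gamma|y|^{-1/2}\quad\text{on }\cK'\setminus\R .
\end{equation}
Exchanging $U$ and $\wU$ and using point 2, we get $-u\leq C\gamma$ on $\cK'\setminus\Sigma$. As $|y|$ is bounded below outside $\Sigma$, it follows that
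\begin{equation}\label{eq:twosided}
|u|\leq C\gamma\quad\text{on }\cK'\setminus\Sigma .
\end{equation}

\textbf{Step 2: Correcting the test function.}
Let $h:=\chi+\psi$. It is supported in $\cK'$, with $|\Delta h|\leq C$ everywhere and $\Delta h\geq0$ on $\Sigma$. Using \eqref{eq:upper} inside $\Sigma$ and \eqref{eq:twosided} outside, we obtain
\[
u\,\Delta h\leq C\gamma\big(1+|y|^{-1/2}\big)\quad\text{on }\cK'\setminus\R .
\]
The right-hand side is integrable on $\cK'$. Moreover $\int\psi\dd\mu_U\geq0$, while $\int\psi\dd\mu_{\wU}=0$ because $\mu_{\wU}$ is carried by $\R$. By \eqref{eq:green},
\[
\int\chi\dd(\mu_U-\mu_{\wU})\leq\int h\dd(\mu_U-\mu_{\wU})=\frac1{2\pi}\int_{\cK'}u\,\Delta h\dd x\dd y\leq C\gamma .
\]
The same bound for $-\chi$ completes the proof.
\end{proof}

\begin{rem}
The same function also gives the remaining abstract result of \cite{Ing}. Let $U,\wU$ be trace-class operators, and replace point 3 by $\|U-\wU\|_1\leq C_\cK\gamma$. The inequality $\log|\det(\Id+X)|\leq\|X\|_1$ gives \eqref{eq:twosided}, and \eqref{eq:upper} with $|y|^{-1}$ in place of $|y|^{-1/2}$. For $p>2$, the function $\psi_p=|y|^p\varphi(x)\eta(y)$ satisfies $0\leq\Delta\psi_p\leq C|y|^{p-2}$ on $\Sigma$, so \eqref{eq:green} gives $\int\psi_p\dd\mu_U\leq C\gamma$. Hence at most $C\gamma\delta^{-p}$ zeros in $\cK$ satisfy $|y|\geq\delta$. The case $p=5/2$ is \cite[Theorem 1]{Ing}.
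\end{rem}

\appendix

\section{The case of closed graphs}\label{app:closed}

We prove Theorem \ref{th:closed}. The argument, based on the continuity of the Green function, is that of \cite{AISW} specialised to Kirchhoff conditions.

For a rooted closed graph $(\cQ,b)$ satisfying the inequalities in \textbf{(Bounds)}, define a positive measure on $[0,\infty)$ by $m_{\cQ,b}(I):=\Tr(\Pi_b\mathbf 1_I(H_\cQ)\Pi_b)$. Call a function $\phi$ \emph{admissible} if $(\cQ,b)\mapsto\int\phi\dd m_{\cQ,b}$ is bounded and continuous. By \eqref{eq:sharp}, a finite closed graph satisfies
\[
\frac1{\cL(\cQ)}\int\chi\dd\mu_\cQ=\frac{\E_{\nu_\cQ}\int\chi^\sharp\dd m_{\cQ,b}}{\E_{\nu_\cQ}L_b}.
\]
It is therefore enough to show that $\chi^\sharp$ is admissible. Note that $\chi^\sharp$ is the sum of a function in $C_c([0,\infty))$ and a multiple of $\mathbf 1_{\{0\}}$.

\medskip
\textbf{Step 1: The function $(\lambda+\kappa^2)^{-1}$ is admissible for $\kappa>0$.}
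The operator $U=U(i\kappa)$ acts on $\ell^2(B)$ with norm at most $e^{-\kappa L_{min}}$. For $0<s<L_b$, set $p_s:=e^{-\kappa(L_b-s)}\delta_b+e^{-\kappa s}\delta_{\hat b}$. Consider the function \eqref{eq:amplitudes} with $z=i\kappa$ and $a\in\ell^2(B)$, and add $e^{-\kappa|t-s|}$ to it on the root edge. This adds $Jp_s$ to the vector $a'$, so the Kirchhoff conditions become $a=Ua+Sp_s$. Their solution is $a=\sum_{k\geq0}U^kSp_s$, and the resulting $L^2$ function solves $-f''+\kappa^2f=2\kappa\delta_s$. On the root edge, the kernel of $(H_\cQ+\kappa^2)^{-1}$ is thus
\[
G(t,s)=\frac1{2\kappa}\Big(e^{-\kappa|t-s|}+\sum_{k\geq0}\langle Jp_t,U^kSp_s\rangle\Big).
\]
This is a continuous kernel of a positive operator, so Mercer's theorem gives
\[
\int(\lambda+\kappa^2)^{-1}\dd m_{\cQ,b}(\lambda)=\int_0^{L_b}G(t,t)\dd t .
\]
The $k$-th term of the series is bounded by $2e^{-k\kappa L_{min}}$. Its integral depends only on a finite ball around the root, and is continuous in the lengths. The claim follows by uniform convergence.

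\medskip
\textbf{Step 2: Every $\phi\in C_c([0,\infty))$ is admissible.}
By partial fractions, the closed span of the functions $(\lambda+\kappa^2)^{-1}$, $\kappa>1$, is a subalgebra of $C_0([0,\infty))$. By the Stone--Weierstrass theorem, it is the whole space. Approximate $(\lambda+1)\phi$ within $\varepsilon$ by a finite combination of these functions, and divide by $\lambda+1$. This gives a function $\phi_\varepsilon$ with $|\phi-\phi_\varepsilon|\leq\varepsilon(\lambda+1)^{-1}$, which is admissible by partial fractions and Step 1. Using Step 1 with $\kappa=1$, we see that $\int\phi_\varepsilon\dd m_{\cQ,b}\to\int\phi\dd m_{\cQ,b}$ uniformly in $(\cQ,b)$.

\medskip
\textbf{Step 3: The function $\mathbf 1_{\{0\}}$ is admissible.}
On a connected graph, $\ker H_\cQ$ consists of the square-integrable constants. Hence $m_{\cQ,b}(\{0\})=L_b/\cL(\cQ)$, which is read as $0$ if $\cQ$ is infinite. This is a bounded continuous function of $(\cQ,b)$. \qed

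\section{An example}\label{app:example}

For $N\geq2$, join a vertex $v_0$ to a vertex $v_1$ by four paths, and $v_1$ to a vertex $v_2$ by one path. Each path consists of $N$ edges of length $1$. Attach five leads to $v_0$. The resulting graph $\cQ_N$ is unbalanced, with $g(\cQ_N)=1$ and $\cL(\cQ_N)=5N$. Its Benjamini--Schramm limit is the line, for which $\mu_\PP=\frac1\pi\dd x$.

Let $z\neq0$, $c:=\cos(Nz)$ and $s:=\sin(Nz)$. A resonant state is the sum of a state which is the same on the four parallel paths and of a state whose average over their permutations is zero. States of the second kind are supported on these paths and vanish at $v_0$ and $v_1$. Non-zero ones exist exactly when $s=0$, and the space is then of dimension $3$.

A state of the first kind is determined by $f(v_2)$. If $f(v_2)=1$, it equals $\cos(zt)$ on the path from $v_2$ to $v_1$, and $c\cos(zt)-\frac s4\sin(zt)$ on each path from $v_1$ to $v_0$. The sum of its outgoing derivatives at $v_0$ is
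\[
5zcs+5iz\Big(c^2-\frac{s^2}4\Big)=5iz\Big(c-\frac{is}2\Big)^2 .
\]
This vanishes exactly when $e^{2iNz}=-3$, that is, at the points
\[
z_k=\frac{(2k+1)\pi-i\log3}{2N},\qquad k\in\mathbb Z .
\]

We draw two conclusions. First, with $\delta=\frac{\log3}{2N}$, the number of $z_k$ with $0\leq\Re z_k\leq1$ is comparable to $1/\delta$, and all of them satisfy $\Im z_k=-\delta$. The exponent of $\delta$ in Theorem \ref{th:quant} is therefore optimal. Second, there are only $3+1$ independent resonant states per period $\pi/N$. Counting resonances by the dimension of their space of states would give the limit $\frac4{5\pi}\dd x$, which differs from $\mu_\PP$. So Theorem \ref{th:main} requires the multiplicity of section \ref{sec:secular}.

\end{document}
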